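\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ti}{\operatorname{Ti}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Closed form of the third order corrections to the ground state
energy of the arbitrarily polarized dilute gas of spin $s$ fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order $(k_{\rm F}a_0)^3$ term in the ground state energy of a polarized
three-dimensional dilute Fermi gas has so far been obtained by
multidimensional numerical integration. We evaluate it analytically for any
spin and any densities of the spin projections. The two diagrams present for
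spin $1/2$ are given by polylogarithms of weight at most three, and the
additional diagram present for higher spins by dilogarithms. At small
polarization $P$ the energy of spin $1/2$ fermions contains a positive term
proportional to $P^4\ln^2P$. It dominates the logarithm which makes the
ferromagnetic transition discontinuous in the second order approximation.
\end{abstract}

\noindent{\bf Introduction.}
The energy of a dilute gas of fermions with a short range, spin independent
repulsion can be expanded in powers of $k_{\rm F}a_0$, where $k_{\rm F}$ is the
Fermi wave vector and $a_0$ the $s$-wave scattering length. For equal densities
of the spin projections the second order term goes back to \cite{HY}. The
effective field theory of \cite{HF} made the expansion systematic, and in this
case it has been carried to the fourth order \cite{WDS}. The coefficients beyond
the second order were computed numerically. Kaiser reduced those of the third
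order to double integrals \cite{K11,K17} and reported unsuccessful attempts to
find the exact value of the ladder coefficient \cite{K11}. He obtained exact
ring coefficients in two dimensions \cite{K14}.

The study of itinerant ferromagnetism requires the energy at unequal densities.
Its second order term is Kanno's elementary function \cite{Kanno,PCB1}. The third
order term was computed for spin $1/2$ by Chankowski, Wojtkiewicz and
Bakhshizada \cite{CWB} in terms of two numerically integrated functions $G$ and
$K$, and for general spin in \cite{PCB2,CWA}, again numerically. Lacking an
analytic expression, Pera, Casulleras and Boronat \cite{PCB2} left open whether
the spin $1/2$ transition in this order is continuous or has a very small jump.

In this paper all the integrals are done analytically. The results
(\ref{L}), (\ref{R}) and (\ref{T}) are the third order counterpart of Kanno's
formula. We start from the diagrams of \cite{CWB,CWA} and, as Kaiser did for
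equal densities, keep the particle and hole parts of each loop together. Each
loop is then a difference of two functions of one variable, divided by the
momentum it carries. The rest is an application of two standard ideas of
multiloop computations, integration by parts \cite{CT} and differentiation with
respect to a parameter \cite{Kot}.
\vskip0.2cm

\noindent{\bf Computation.}
We set $\hbar=m_f=1$ until the final formula. Let $a<b$ be the Fermi wave vectors
of two spin projections (equal ones are reached by continuity), and let
\begin{gather*}
\sigma=a+b,\quad \delta=b-a,\quad p=ab,\quad S=a^2+b^2,\quad
\Delta=b^2-a^2,\quad \tau=a^3+b^3,\\
r=\frac ab=e^{-x},\qquad \lambda=\ln\frac\sigma\delta=\ln\coth\frac x2,\qquad
k=\ln\frac\Delta p=\ln(2\sinh x).
\end{gather*}
The letters $c,d$ run over $a,b$. Unless stated otherwise $e$ is the wave vector
other than $c$. We write $C=c^2$, $D=d^2$, $E=e^2$, and $\hat f=f(u)-f(v)$ for
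any function $f$. Finally,
\[
\rho_c=c^2-z^2,\quad \rho_c^+=\max(\rho_c,0),\quad
L_c=\ln\Big|\frac{c+z}{c-z}\Big|,\quad h_c=2cz+\rho_cL_c .
\]
The function $\varphi_c(z)=\int_{-c}^c dz'\rho_c(z')/(z-z')$ has the boundary
value $\varphi_c(z+i0)=h_c-i\pi\rho_c^+$.

With $n_c$ the occupation numbers of the free gas, the particle-particle loop
(without its linear divergence) and the particle-hole loop are
\begin{align*}
\mathcal A_{ab}&=\int\!\frac{d^3l}{(2\pi)^3}
\frac{1-n_a(\frac{\bf q}2+{\bf l})-n_b(\frac{\bf q}2-{\bf l})}{l^2+q^2/4-\omega}
=-\frac{\hat\Phi}{8\pi^2q},& u,v&=\sqrt{\omega-\frac{q^2}4}\pm\frac q2,\\
\mathcal B_{ab}&=\int\!\frac{d^3l}{(2\pi)^3}
\frac{n_a({\bf l})-n_b({\bf l}+{\bf q})}{{\bf l}\cdot{\bf q}+q^2/2-\omega}
=\frac{\varphi_b(v)-\varphi_a(u)}{8\pi^2q},& u,v&=\frac\omega q\mp\frac q2,
\end{align*}
where $\Phi=\varphi_a+\varphi_b-i\pi z^2$. Both forms are verified by
differentiating with respect to the Fermi wave vectors. The order $a_0^3$ energy
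density, eqs.~(20), (28) and (34) of \cite{CWA}, reads after a Wick rotation
\[
\mathcal E^{(3)}=(4\pi a_0)^3\!\int\!\frac{d^3q\,d\nu}{(2\pi)^4}
\Big[\frac13\sum_{\rm pairs}(\mathcal A_{ab}^3-\mathcal B_{ab}^3)
+\sum_{\rm triples}\mathcal B_{aa}\mathcal B_{bb}\mathcal B_{cc}\Big].
\]
The sums run over sets of distinct spin projections, and $\omega-i\nu$ equals
$S/2$, $\Delta/2$ and $0$ in the three terms. Power divergences are dropped;
their cancellation is shown in \cite{CWB,CWA}. We fold the contour onto the real
axis, to the left in the first term and to the right in the other two, and
change variables to $u,v$. This gives
$96\pi^5\mathcal E^{(3)}=a_0^3[\sum(\cL-\cR)+3\sum\cT]$ with
\begin{align}
\cL&=\frac1{2\pi}\im\int_{u^2+v^2<S}du\,dv\,\frac{u+v}{u-v}\,\hat\Phi^3,
\label{Ldef}\\
\cR&=\frac2\pi\im\int_{v>\sqrt{u^2+\Delta}}du\,dv\,
[\varphi_b(v)-\varphi_a(u)]^3,\label{Rdef}\\
\cT&=-\frac2\pi\im\int_{v>|u|}du\,dv\,\hat\varphi_a\hat\varphi_b\hat\varphi_c .
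\label{Tdef}
\end{align}
All arguments carry $+i0$. In (\ref{Ldef}) the physical sector $u>|v|$ has been
extended to the whole disc by symmetry. The functions of \cite{CWB} are
$G=\cL/3072$ and $K=\cR/768$.

The results will contain three functions of weight two,
\begin{gather}
\Lambda=\int_0^x\!\lambda\,dx=\frac{\pi^2}4-2\chi_2(r),\qquad
\Xi=\int_0^x\!k\,dx=\frac{x^2}2+\frac12\Li_2(r^2)-\frac{\pi^2}{12},\nonumber\\
\Omega=\int_x^\infty\!\lambda\coth x\,dx=\frac{\lambda^2}2+\frac{\pi^2}{12}
+\lambda\ln(1-e^{-2\lambda})-\frac12\Li_2(e^{-2\lambda}),\label{w2}
\end{gather}
and five of weight three,
\begin{align}
W_1&=2\!\int_x^\infty\!\frac{x\lambda+\Xi}{\cosh x}\,dx
=\mathcal C(x)-\frac{\pi^2}3\arctan r\nonumber\\
&\hskip2.5cm+2\!\sum_{n\ge j\ge1}\!(-1)^{n-j}
\Big[\frac{r^{2n+1}}{(2n+1)j^2}+\frac{(2nx+1)r^{2n}}{(2j-1)n^2}\Big],\nonumber\\
W_2&=\int_x^\infty\!\frac{x^2-\lambda^2}{\cosh x}\,dx
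=\mathcal C(x)+\mathcal C(\lambda)-\frac{\pi^3}8,\nonumber\\
W_3&=\int_x^\infty\!\frac{16\Omega+2x^2-8\lambda^2-\frac23\pi^2}{\sinh x}\,dx
\label{w3}\\
&=2W_4+8\lambda\Li_2(e^{-2\lambda})+8\Li_3(e^{-2\lambda})-8\zeta(3)
+\tfrac23\pi^2\lambda,\nonumber\\
W_4&=\int_x^\infty\!\frac{x^2\,dx}{\sinh x}=x^2\lambda+4x\chi_2(r)+4\chi_3(r),
\nonumber\\
W_5&=\int_x^\infty\!\frac{\Xi\,dx}{\sinh x}=\frac{W_4}2-\frac{\pi^2\lambda}{12}
+\sum_{n\ge j\ge1}\frac{r^{2n+1}}{(2n+1)j^2}.\nonumber
\end{align}
Here $\chi_n(r)=\frac12[\Li_n(r)-\Li_n(-r)]$, $\Ti_n(r)=\im\Li_n(ir)$ and
\[
\mathcal C(x)=2x^2\Ti_1(e^{-x})+4x\Ti_2(e^{-x})+4\Ti_3(e^{-x}).
\]
The explicit forms follow by termwise integration and from
$\sinh x\sinh\lambda=1$. The double sums are cyclotomic harmonic
polylogarithms \cite{ABS}. In intermediate steps we use
\[
k_{a,b}=k\pm x,\qquad \xi_{a,b}=x^2\mp2\Xi,\qquad
\omega_{a,b}=\tfrac12\Omega\pm\chi_2(r).
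\]
They satisfy $k_c=\ln(\Delta/C)$, $d\xi_c=-2k_e\,d\ln(e/c)$ and
$d\omega_c=-\frac12\lambda\,dk_c$.
\vskip0.1cm

We begin with the particle-particle diagram (\ref{Ldef}), which takes most of
the work. Put $q=u-v$, $Q=u+v$ and $F=\hat h_a+\hat h_b$. Then
$\hat\Phi=F-i\pi\hat w$, where $w(z)$ equals $\rho_a$ for $|z|<a$, equals
$-\rho_b$ for $|z|>b$, and vanishes in between. Using the symmetry
$u\leftrightarrow v$,
\begin{equation}
8\cL=I-16\pi^2M,\qquad
I=24\sum_d\epsilon_d\int_{\Gamma_d}\frac Qq\,\rho_d(v)F^2,\qquad
M=-\int_{u>|v|}\frac Qq\,\hat w^3 .\label{split}
\end{equation}
The integrals are over parts of the disc: $\Gamma_a$ is the strip $|v|<a$,
$\Gamma_b$ consists of the two caps $|v|>b$, and $\epsilon_a=-\epsilon_b=1$.

The integral $M$ is elementary. With $M_0=b\int_{-a}^a dz\,\rho_a^4/\rho_b$, the
regions $u<a$, $a<u<b$ and $u>b$ (the last one in polar coordinates) give
$\frac{16}{105}a^8$, $\frac{32}{35}a^7b-\frac{24}{35}a^8-\frac14M_0$ and
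$\frac18M_0$. Thus
\begin{equation}
M=-\tfrac8{15}a^8+\tfrac1{60}p\,(15a^6+73a^4b^2-55a^2b^4+15b^6)
-\tfrac18\Delta^4\lambda .\label{M}
\end{equation}

In $I$ the denominator $q$ prevents a separation of variables. It is removed by
one integration by parts along rays. Define
\[
\alpha=a^2L_a+b^2L_b,\quad \beta=L_a+L_b,\quad
\Psi=2\alpha-z^2\beta+2\sigma z,\quad
f_c=\frac z{\rho_c},\quad g_c=\frac{C+z^2}{\rho_c}.
\]
Write $F=F_0+F_2$ with $F_0=\hat\alpha$, so that $\hat\Psi=2F_0+F_2$. With
$\mathcal D=u\partial_u+v\partial_v$ and $f=\sum_cc^3f_c$ one has
$\mathcal DF_0=2\hat f$ and $\mathcal DF_2=2F_2-2\hat f$. Therefore
\begin{align*}
24\rho_d(v)F^2={}&(\mathcal D+2)\big\{D(12F_0^2+12F_0F_2+4F_2^2)
-v^2(6F_0^2+8F_0F_2+3F_2^2)\big\}\\
&-4\hat f\,[(2D-v^2)\hat\Psi+2D\hat\alpha].
\end{align*}
Multiplied by $Q/q$, the first line is a divergence, and in the second line $q$
cancels against $\hat f$. With $Z=\hat\Psi^2+2\hat\alpha^2$ and $\bar d$ the
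wave vector other than $d$, Gauss' theorem gives
\begin{align}
I={}&2S^2\!\int_\delta^\sigma\frac{dq}q\,Z
+\sum_d2d^3\!\int_{-\bar d}^{\bar d}\!du\,\frac{u+d}{u-d}\,Z\big|_{v=d}
\nonumber\\
&-4\sum_{c,d}\epsilon_dc^3\!\int_{\Gamma_d}[f_c(u)g_c(v)+g_c(u)f_c(v)]\,
[(2D-v^2)\hat\Psi+2D\hat\alpha].\label{Euler}
\end{align}
The first integral runs along the arc $u>b$ of the circle $u^2+v^2=S$, onto
which the other three boundary arcs have been mapped.

The terms of (\ref{Euler}) are separately singular. We restrict $\Gamma_d$ to
$|\rho_d(v)|>\varepsilon$ and treat the poles in $u$ as principal values with
the same cutoff. Then $L_c(c)$ stands for $l_c=\ln(4C/\varepsilon)$, while
$L_c(e)=\lambda$. The region $|u-d|\sim\varepsilon$ leaves no extra term in the
second integral, since its contribution is proportional to
$\int_0^\infty dz\ln^2z/(1-z^2)=0$.

In the last line of (\ref{Euler}) only terms even in both $u$ and $v$ survive.
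In each of them the variable of $g_c$ enters rationally and can be integrated
out. Let $y=\sqrt{S-z^2}$ and
$\langle\,\cdot\,\rangle=\int_b^{\sqrt S}-\int_0^a$. Functions written without
argument are taken at $z$. The last line becomes
\begin{align}
-16\sum_cc^3\Big\{&\Big\langle f_c\Big[\Psi\Big((2E+\rho_c)cL_c(y)
+y\big(C-\tfrac53E-\tfrac23\rho_c\big)\Big)
+2S\alpha\big(cL_c(y)-y\big)\Big]dz\Big\rangle\nonumber\\
&+\sum_d\int_0^{\bar d}\!dz\,f_c\big[\kappa_{cd}\Psi
+2D\alpha\,(cL_c(d)-d)\big]\Big\},\label{bulk}
\end{align}
where $\kappa_{cd}=(2D-C)cL_c(d)+d(2C-\frac53D)$. All integrals are now
one-dimensional.

Let $\Pi_t=2\alpha-t\beta$, so that $\Psi=\Pi_t+(t-z^2)\beta+2\sigma z$. We split
$I=I_1+I_2+I_3+I_4$. The part $I_4$ collects the terms with simple poles and
constant coefficients. It is obtained from (\ref{Euler}) by replacing
\begin{itemize}
\item $\Psi$ by $\Pi_{S/2}$ in the first term;
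\item $\Psi$ by $\Pi_D$ and $u+d$ by $2d$ in the second;
\item $\Psi$ by $\Pi_C$, $2D-v^2$ by $2D-C$ and $g_c$ by $2C/\rho_c$ in the third.
\end{itemize}
What remains of the first term is $I_1$. What remains of the second term and of
the second line of (\ref{bulk}) is $I_2$. What remains of the first line of
(\ref{bulk}) is $I_3$.
\vskip0.1cm

To compute $I_1$, note that $q^2+Q^2=2S$ on the arc. Put $X=L_\sigma(q)$,
$Y=L_\delta(q)$ and $\tilde X=L_\sigma(Q)$. The equation of the circle implies
$\hat L_b=X+Y$, $\hat L_a=X-Y$ and $\beta(u)+\beta(v)=2\tilde X$. Hence
\[
I_1=2S^2\!\int_\delta^\sigma\!dq\,
\big[2(SX+2\Delta Y)(2\sigma-Q\tilde X)+q(2\sigma-Q\tilde X)^2\big].
\]
Two integrals here are not elementary:
\begin{equation}
\int_\delta^\sigma X\tilde X\,\frac{dq}Q=W_1,\qquad
\int_\delta^\sigma Y\tilde X\,\frac{dq}Q=W_2 .\label{W12}
\end{equation}
To prove (\ref{W12}), use the angle $\psi$ with $d\psi=dq/Q$ and vary
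$\theta=\arctan r$ at fixed $S$ and $\psi$. Both ends of the arc move outwards
with unit speed, and
\[
\partial_\theta X\,d\psi=-dL_\delta(Q),\qquad
\partial_\theta Y\,d\psi=d\tilde X,\qquad
\partial_\theta\tilde X\,d\psi=dY .
\]
The triple $(X,Y,\tilde X)$ equals $(x,l_\delta,l_\sigma)$ at $q=\delta$ and
$(l_\sigma,x,x)$ at $q=\sigma$, with $l_\sigma-l_\delta=2\lambda$. The
$\theta$-derivatives of the two integrals are therefore
$2(xl_\sigma+\int X\,dY)$ and $2(x^2-\lambda^2)$. Moreover
$xl_\delta+\int X\,dY=2\Xi$, because both sides vanish at $\delta=0$ and have
the $\sigma$-derivative $2k\,\partial_\sigma x$. Since $d\theta=-dx/(2\cosh x)$
and both integrals vanish at $r=0$, (\ref{W12}) follows.

On the arc one also has $Q\,dq=S\,d\psi+\frac12d(qQ-\Delta)$,
$qQ\,dY=\Delta\,d\tilde X-2\delta\,dQ$ and
$qQ\,d\tilde X=\Delta\,dY-2\sigma\,dq$. Integrations by parts then give
\begin{gather*}
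\int\! X\,dq=ak_a+bk_b+\sigma\lambda,\qquad
\int\! Y\,dq=ak_a-bk_b+\delta\lambda,\qquad \int\! QX\tilde X\,dq=SW_1,\\
\int\! QY\tilde X\,dq=SW_2+\Delta\lambda^2+\int(\sigma Y-\delta X)\,dq,\\
\int\! q(2\sigma-Q\tilde X)^2dq=2pSx^2-4p\Delta x+4p\sigma^2 .
\end{gather*}
Consequently
\begin{align}
I_1=2S^2\Big\{&-2S^2W_1-4S\Delta W_2-4\Delta^2\lambda^2+2pSx^2
+(4\sigma^2S+8\Delta^2)\lambda\nonumber\\
&+\sum_c[4CS+p(10E-2C)]k_c+4p\sigma^2\Big\}.\label{I1}
\end{align}

In computing $I_2$ we write $e=\bar d$ and
$\mu_c[\,\cdot\,]=\int_0^edz\,f_c\,(\cdot)$. We use
$(z+d)/(z-d)=-g_d-2df_d$ and
\[
j_c\equiv\mu_c[\Psi-\Pi_C]=\tfrac12(E-D)\lambda+\sigma(cL_c(e)-e).
\]
The contribution of a given $d$ to $I_2$ is
\begin{align*}
&4d^3\big[-\Upsilon+e\big(\Pi_D(d)^2+2\alpha(d)^2\big)
-4\sigma d\,(\Pi_D(d)+\sigma d)(\lambda d-e)\big]+16D^2\Psi(d)j_d\\
&\qquad-16\sum_cc^3\big\{\kappa_{cd}j_c+d(2C-\tfrac53D)\mu_c[\Pi_C]
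-2d^3\mu_c[\alpha]\big\},
\end{align*}
where
\begin{align*}
\Upsilon=\int_0^e\!dz\,\big[&-6\alpha^2+(8D+4z^2)\alpha\beta
-(2D^2+2Dz^2+z^4)\beta^2\\
&+4\sigma z\big((2D+z^2)\beta-2\alpha\big)+4\sigma^2z^2g_d\big].
\end{align*}
Integrating the powers of $z$ by parts,
\begin{align*}
\Upsilon={}&e\big[-6\alpha^2+(8D+\tfrac43E)\alpha\beta
-(2D^2+\tfrac23DE+\tfrac15E^2)\beta^2\big]_{z=e}\\
&-2\sum_cc\,\mu_c\big[(8D-\tfrac{32}3C)\alpha
+(\tfrac{20}3CD-4D^2+\tfrac{14}{15}C^2)\beta\big]\\
&+\lambda\big[\tfrac{14}{15}\tau(E-D)+\tfrac45\sigma(E^2-D^2)+4\sigma^2d^3\big]
-\sigma e\big(\tfrac{28}{15}\tau+\tfrac83\sigma D+\tfrac45\sigma E\big).
\end{align*}
Four integrals are left:
\[
\mu_e[L_e]=\frac{l_e^2}4-\frac{\pi^2}{12},\quad
\mu_d[L_e]=\frac{\lambda^2}4-\eta_d,\quad
\mu_e[L_d]=\frac{\lambda l_e}2-\omega_e,\quad
\mu_d[L_d]=\omega_d-\eta_d,
\]
with $\eta_a=\pi^2/4$ and $\eta_b=0$. The first follows from
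$\int_0^1dz\,L_1/(1+z)=\pi^2/12$. The second is the real part of Cauchy's formula
for $\ln^2[(z+e)/(z-e)]$ at $z=d$. The last two are checked by differentiating
with respect to $d$ and letting $r\to0$, where
${\rm P}\!\int_0^\infty dz\,f_1L_1=-\pi^2/4$ is used. Summing over $d$ and
returning to the convention that $e$ is the partner of $c$, we get
\begin{align}
I_2=\sum_c\Big\{&pC^2(4C+\tfrac{44}3E)l_c^2-16\sigma pc^3(C-\tfrac53E)l_c
\nonumber\\
&+\big[p(8C^3-\tfrac{136}3C^2E+\tfrac{128}3CE^2)-32C^3E\big]\lambda l_c\nonumber\\
&+\big[\tfrac{512}{15}C^4-32p(C^3-\tfrac{13}5C^2E+\tfrac53CE^2+E^3)\big]\omega_c
\nonumber\\
&+\big[\tfrac{128}{15}C^4+8\Delta^2(C^2-CE+E^2)+p(4C^3+\tfrac{92}{15}C^2E)\big]
\lambda^2\label{I2}\\
&+\big[-\tfrac{416}{15}C^4+\tfrac{208}5C^3E-\tfrac{16}5C^2E^2
-p(\tfrac{752}{15}C^3-\tfrac{304}5C^2E)\big]\lambda\nonumber\\
&+\tfrac1{15}\big[512C^3E-192C^2E^2+p(592C^3-272C^2E)\big]\nonumber\\
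&+\pi^2p(\tfrac{16}3C^3-\tfrac{368}{45}C^2E)\Big\}-\tfrac{256}{15}\pi^2a^8 .
\nonumber
\end{align}

For $I_3$ we use two properties of $\langle\,\cdot\,\rangle$. It is invariant
under $z\leftrightarrow y$, which exchanges its two paths. Also
$\langle dH\rangle=-H(a,b)-H(b,a)$ for any $H(z,y)$ that vanishes at $z=0$ and at
$y=0$. The first property gives $\langle dz/y\rangle=0$. The second, applied to
$zy$, $zy\rho_c$ and $\ln|(ez+cy)/(ez-cy)|$, gives
\[
\langle\rho_c\,dz/y\rangle=-p,\qquad \langle\rho_c^2\,dz/y\rangle=p(E-C),\qquad
2p\,\langle dz/(y\rho_c)\rangle=k_e-l_c .
\]
The moments $t_n=\langle L_c(z)y^{2n}dy\rangle$ follow by parts:
\begin{gather*}
t_0=-c\lambda-ek_e,\qquad 3t_1=-c^3\lambda-e^3k_e+2cp,\\
5t_2=-c^5\lambda-e^5k_e+2cp(C+2E).
\end{gather*}
The integrals $m_{cd}=\langle L_c(z)\,dL_d(y)\rangle$ are
\[
m_{cc}=-\lambda l_c,\qquad m_{ce}=\xi_c-\tfrac12(\lambda^2+l_c^2).
\]
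The first value follows directly from the two properties. For the second,
differentiate with respect to $e$. The branch point $y=0$ can be encircled by the
contour and gives no end point term, so
\[
\partial_em_{ce}=2\langle L_c\,d(1/y)\rangle-\frac{2E\lambda}{c(C-E)}
=-\frac{2k_e}e-\lambda\,\partial_e\lambda .
\]
The constants are fixed by $m_{ab}\to\frac16\pi^2-\frac12l_a^2$ for
$b\to\infty$ and by $m_{ab}+m_{ba}=-\lambda^2-l_al_b$.

The only term of $-I_3/16$ with two logarithms is
\[
C^2\big\langle zL_c(y)\,[(2C+E+\rho_e)L_c+(3E+\rho_e)L_e]\,dz\big\rangle .
\]
We integrate it by parts with polynomial primitives vanishing at $\rho_e=0$. We
then exchange $z\leftrightarrow y$ in the terms containing $L_c(y)\,dz$, and
relabel $c\leftrightarrow e$ in the moments of $L_e$. This gives
\begin{align*}
-\frac{I_3}{16}=\sum_c\Big\{&\tfrac14C^2(E-C)\lambda\,[3Sl_c+(7E-C)\lambda]
+C^2\big[\tfrac34(E^2-C^2)+2\sigma cE\big]m_{cc}\\
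&-\tfrac12pC\big[C(C+\tfrac{11}3E)m_{ce}
+(C^2-\tfrac53CE+\tfrac{16}3E^2)m_{ee}\big]\\
&+\big[cC^2(C+\tfrac23E)+eE(\tfrac{29}6C^2-\tfrac{14}3CE+\tfrac32E^2)\big]t_0\\
&+\big[cC(\tfrac23C+E)+e(\tfrac32C^2+\tfrac73CE-\tfrac{13}6E^2)\big]t_1
+\tfrac23\tau t_2\\
&+\sigma pc^3(C-\tfrac53E)(k_e-l_c+2)\Big\},
\end{align*}
that is,
\begin{align}
I_3=\sum_c\Big\{&pC^2(4C+\tfrac{44}3E)(2\xi_c-\lambda^2-l_c^2)
+16\sigma pc^3(C-\tfrac53E)l_c\nonumber\\
&+\big[32C^3E-p(\tfrac{32}3C^2E-\tfrac{40}3CE^2+8E^3)\big]\lambda l_c
-4C^2(C^2-8CE+7E^2)\lambda^2\nonumber\\
&+\big[\tfrac{976}{45}C^4+16C^3E+p(32C^3+\tfrac{256}{45}C^2E)\big]\lambda
\label{I3}\\
&+16\big[\tfrac{41}{45}C^4-\tfrac{35}9C^3E+7C^2E^2-CE^3
+p(\tfrac7{15}C^2E+\tfrac{23}9CE^2)\big]k_c\nonumber\\
&-\tfrac1{45}\big[1504C^3E-1088C^2E^2+p(1952C^3-1536C^2E)\big]\Big\}.\nonumber
\end{align}
In $I_2+I_3$ the terms containing $l_c$ add up to
$16p\Delta(a^4-6a^2b^2+b^4)\lambda x$, so the cutoff $\varepsilon$ cancels.

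It remains to find $I_4$. Regard
$N_d(t)=24\int_0^tdt'(D-t')(\hat\alpha-t'\hat\beta)^2$ as a quadratic form in
$\hat L_a$ and $\hat L_b$. The replacements defining $I_4$ give
\[
I_4=\sum_d\epsilon_d\Big\{\oint_{\partial\Gamma_d}N_d(t_*)\frac{dv-du}q
-\sum_c\int_{\Gamma_d}\frac{2cQ}{\rho_c(u)\rho_c(v)}
\frac{\partial N_d(C)}{\partial\hat L_c}\Big\},
\]
with $t_*=S/2$ on the circle and $t_*=D$ on the straight edges. If one and the
same quadratic form $N$ stood in all places, the curly bracket would vanish, by
Gauss' theorem for $(\partial_u+\partial_v)(N/q)$. We may therefore subtract
$N_d(D)$ everywhere. This removes the edges and produces an overall factor
$\Delta^4$:
\begin{gather*}
I_4=\Delta^4\Big[16(\Theta_a+\Theta_b)
-\int_\delta^\sigma\frac{dq}q(2X^2+12Y^2)\Big],\\
\Theta_c=\big\langle f_c(L_c-L_e)L_c(y)\,dz\big\rangle
+\lambda\int_0^c\!dz\,f_c(L_c-L_e).
\end{gather*}
Rescaling $q$ shows that $\int X^2dq/q=\int Y^2dq/q=W_4$. Each $\Theta_c$ comes
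from a convergent integral over $\Gamma_e$, depends only on $r$, and vanishes at
$r=0$. Its second term equals
$\lambda(\frac14l_c^2-\frac1{12}\pi^2-\frac12\lambda l_c+\omega_c)$. By partial
fractions, the $e$-derivative of its first term is
\[
\frac{c\,(m_{cc}+m_{ee}-m_{ce})+e\,[m_{cc}-m_{ce}-m_{ec}+(\lambda-l_e)l_c]}{E-C},
\]
where $(\lambda-l_e)l_c$ comes from the end point $z=e$. Together these give
\[
d\Theta_c=\big[\omega_c+\tfrac12\xi_c-\tfrac14\lambda^2-\tfrac1{12}\pi^2
-\tfrac12\lambda(l_c-l_e)\big]d\lambda .
\]
Since $d\lambda=-dx/\sinh x$,
\begin{equation}
I_4=\Delta^4(W_3-2\pi^2\lambda).\label{I4}
\end{equation}

We now insert (\ref{M}) and (\ref{I1})--(\ref{I4}) in (\ref{split}). With
$\cc_n=\cosh nx$ and $\sh_n=\sinh nx$, the particle-particle diagram is
\begin{align}
\frac{\cL}{(ab)^4}={}&-8\cc_1^4W_1-16\cc_1^3\sh_1W_2+2\sh_1^4W_3\nonumber\\
&+\tfrac8{15}(8\cc_4-15\cc_3+7\cc_1)\Omega+\tfrac{64}{15}(\sh_4+4\sh_1)\Lambda
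+\tfrac43(3\sh_3+11\sh_1)\Xi\nonumber\\
&+(3\cc_3+\tfrac{31}3\cc_1)x^2+4(\sh_3-7\sh_1)x\lambda
+\big[8\sh_1^4+\tfrac{32}{15}(\cc_4-\cc_1)\big]\lambda^2\nonumber\\
&+\tfrac2{45}\big[(101\cc_4-12\cc_3+504\cc_2+644\cc_1+27)\lambda\label{L}\\
&\qquad+(127\cc_4+90\cc_3-260\cc_2+542\cc_1+765)k\nonumber\\
&\qquad+(-127\sh_4+135\sh_3+170\sh_2+323\sh_1)x\nonumber\\
&\qquad+23\cc_3+94\cc_2+225\cc_1+154\big]
-\tfrac{\pi^2}{45}(48\cc_4-15\cc_3+119\cc_1).\nonumber
\end{align}

The particle-hole diagram (\ref{Rdef}) is simpler. With
$m=\rho_a^+(u)-\rho_b^+(v)$, the imaginary part of its integrand is
$3\pi m\,[h_b(v)-h_a(u)]^2-\pi^3m^3$. The product $h_a(u)h_b(v)$ drops out by
parity in $u$. For the same reason a cutoff on the momentum transfer can be
replaced by $v<v_{\max}$. The terms proportional to $v_{\max}$ cancel because
$\int_{-\infty}^\infty du\,\varphi_a^3=0$. Integrating in each term over the
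variable which does not appear in $h$, we find
\begin{align}
\cR={}&8a^3\!\int_b^\infty\! h_b^2\,dz-8b^3\!\int_0^a\!h_a^2\,dz
+\frac{64\pi^2}{35}\Big(a^7b-\int_\gamma u^7dv\Big)\nonumber\\
&+8\int_\gamma\big[v^3h_a(u)^2du+u^3h_b(v)^2dv\big].\label{Rred}
\end{align}
Here $\gamma$ is the arc of the hyperbola $v^2-u^2=\Delta$ from $(0,\sqrt\Delta)$
to $(a,b)$. The first line is given by
$\int_0^1h_1^2\,dz=\frac43+\frac8{45}\pi^2$, by
$\int_0^\infty h_1^2\,dz=\frac8{15}\pi^2$ and by
\[
\int_\gamma u^7dv=p\big(\tfrac18a^6-\tfrac7{48}a^4\Delta
+\tfrac{35}{192}a^2\Delta^2-\tfrac{35}{128}\Delta^3\big)
+\tfrac{35}{256}\Delta^4\lambda .
\]
Both terms of the second line have the form $y^3h_c^2\,dz$, where now
$y^2=E-\rho$ and $\rho=\rho_c(z)$. Differentiation verifies the identity
\begin{align}
y^3h_c^2\,dz={}&d\big[zyR_2L_c^2+4cyR_1L_c+4CzyR_0\big]
-2pR_2(0)L_c\,dL_e(y)-8CER_1(0)\frac{dz}{y\rho}\nonumber\\
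&+\Big[\frac{\Delta^2}{128}(35C^2+10CE+3E^2)L_c^2
+\frac8{45}C^3(15E-11C)\Big]\frac{dz}y,\label{prim}
\end{align}
in which the polynomials $R_n(\rho)$ are
\begin{align*}
384R_2={}&-105C^3+145C^2E-15CE^2-9E^3-2(35C^2-46CE+3E^2)\rho\\
&+8(9E-7C)\rho^2-48\rho^3,\\
5760R_1={}&-1575C^3+2525C^2E-573CE^2+135E^3\\
&+2(45E^2+258CE-175C^2)\rho-24(45E+7C)\rho^2+720\rho^3,\\
2880R_0={}&-167C^2+666CE+45E^2-12(19C+45E)\rho+360\rho^2 .
\end{align*}
With $\gamma$ cut off at $\rho=\varepsilon$, the integrals needed are
\[
\int_\gamma\frac{dz}y=\frac\lambda2,\quad
2p\!\int_\gamma\frac{dz}{y\rho}=l_c-k_e,\quad
\int_\gamma\! L_c\,dL_e(y)=\frac{l_c^2}2-\xi_c,\quad
\int_\gamma\! L_{a,b}^2\frac{dz}y=W_4\mp2W_5 .
\]
The first two are elementary. For $c=a$, one integration by parts shows that the
$b$-derivatives of the last two are $2k_b/b$ and $\xi_a\,\partial_b\lambda$. Their
constants are fixed at $b=a$ and at $b=\infty$, respectively. For $c=b$ the third
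integral follows by parts. The fourth follows because
$L_{a,b}=L_\delta(v-u)\mp L_\sigma(v-u)$ on $\gamma$, so that its values for
$c=a$ and $c=b$ add up to $2W_4$. Collecting the terms,
\begin{align}
\frac{\cR}{(ab)^4}={}&\sh_1^2\big[(19\cc_2+5)W_4+32\sh_2W_5\big]
-4\pi^2\sh_1^4\lambda-\tfrac{16}3(3\sh_3-5\sh_1)\Xi\nonumber\\
&-\tfrac16(57\cc_3-65\cc_1)x^2+\pi^2(\cc_3+\tfrac{91}{45}\cc_1)
-\tfrac1{45}(167\cc_3+249\cc_1)\label{R}\\
&+\tfrac1{45}\big[64(15\cc_2-11\cc_4)\lambda+16(61\cc_1-45\cc_3)k
+(1549\sh_1-855\sh_3)x\big].\nonumber
\end{align}

In the diagram (\ref{Tdef}), $a,b,c$ are three independent wave vectors with
squares $A,B,C$. The steps which led to (\ref{Rred}) apply again, with
\[
\int_{-v}^v\!du\,\hat\rho_a^+=\tfrac43\min(v,a)^3,\qquad
\int_{|u|}^{v_{\max}}\!\!dv\,\hat\rho_a^+=v_{\max}\rho_a^+(u)
+\tfrac23\big[\min(|u|,a)^3-a^3\big].
\]
The analyticity of $\varphi_b\varphi_c$ implies
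$\int_0^\infty dz\,(h_bh_c-\pi^2\rho_b^+\rho_c^+)=0$, and one obtains
\[
\cT=\frac{16}3\sum_{\rm cyclic}\int_0^a\!dz\,(z^3-a^3)
(h_bh_c-\pi^2\rho_b^+\rho_c^+)
-16\pi^2\!\int_0^\infty\!dz\,z\rho_a^+\rho_b^+\rho_c^+ .
\]
Let $V(z)=\int_a^zdz'(z'^3-a^3)\rho_b\rho_c$. One integration by parts gives
\[
\int_0^a\!dz\,(z^3-a^3)h_bh_c=-\tfrac23bca^6
+\Big\{2b\!\int_0^a\!dz\,L_c\Big[z(z^3-a^3)\rho_c-\frac V{\rho_b}\Big]
+(b\leftrightarrow c)\Big\}.
\]
The square bracket equals
\begin{align*}
&-\tfrac78z^6+\tfrac1{24}\big[(20C-B)z^4+B(2C-B)(z^2+B)\big]
-\tfrac2{15}a^3z(5C-B-6z^2)\\
&-\frac1{2b}\Big[\frac{V(b)}{b-z}+\frac{V(-b)}{b+z}\Big],
\end{align*}
where
\[
V(\pm b)=\tfrac1{24}B^3(2C-B)+A^2\big[\tfrac34BC-\tfrac16A(B+C)
+\tfrac3{40}A^2\big]\mp\tfrac2{15}a^3b^3(5C-B).
\]
The polynomial part integrates to logarithms. The poles lead to
\begin{align*}
\mathcal G(t)={\rm P}\!\int_0^a\!\frac{L_c\,dz}{t-z}
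={}&-L_c(t)\ln\Big|1-\frac at\Big|\\
&+\re\Big[\Li_2\Big(\frac{t-a}{t+c}\Big)-\Li_2\Big(\frac{t-a}{t-c}\Big)
-\Li_2\Big(\frac t{t+c}\Big)+\Li_2\Big(\frac t{t-c}\Big)\Big].
\end{align*}
If $a$ is the smallest of the three wave vectors, the result is
\begin{equation}
\cT=\frac{8\pi^2}{45}a^3\big[a^5+4b^3(5c^2-a^2)+4c^3(5b^2-a^2)\big]
+\frac{16}3\sum_{\rm perm}U(a,b,c),\label{T}
\end{equation}
where the sum runs over the six permutations of the arguments of
\begin{align*}
U(a,b,c)={}&V(-b)\mathcal G(-b)-V(b)\mathcal G(b)\\
&+\frac{ab}{180}\big[27A^3+A^2(21B-60C)+A(48C^2-14BC-5B^2)\\
&\hskip1.6cm+15B^2(2C-B)\big]L_c(a)\\
&+\frac{bc}{180}(15C^3+7BC^2+25B^2C-15B^3)\ln\Big|1-\frac AC\Big|\\
&+\frac{bcA}{180}\big[5B^2+7BC+5C^2-21A(B+C)-27A^2\big].
\end{align*}

Adding the known lower orders and the known terms with the effective range $r_0$
and the $p$-wave scattering length $a_1$ \cite{CWB,PCB2}, the energy density
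through the third order for arbitrary Fermi wave vectors $p_1,\dots,p_{2s+1}$ is
\begin{align}
\mathcal E=\frac1{6\pi^2}\frac{\hbar^2}{2m_f}\Big\{&
\sum_i\Big(\frac35p_i^5+\frac{2a_1^3}{5\pi}p_i^8\Big)
+\sum_{i<j}p_i^3p_j^3\Big[\frac{4a_0}{3\pi}
+\frac{a_0^2r_0+2a_1^3}{10\pi}(p_i^2+p_j^2)\Big]\nonumber\\
&+\frac{2a_0^2}{35\pi^2}\sum_{i<j}\mathcal J_{ij}
+\frac{a_0^3}{8\pi^3}\Big[\sum_{i<j}(\cL_{ij}-\cR_{ij})
+3\!\sum_{i<j<l}\!\cT_{ijl}\Big]\Big\}.\label{final}
\end{align}
The subscripts indicate the wave vectors at which a function is taken.
The functions $\cL$, $\cR$, $\cT$ are given by (\ref{L}), (\ref{R}), (\ref{T}),
and Kanno's function \cite{Kanno,CWA} is
\[
\mathcal J=22p^3\sigma-4a^7\ln\frac\sigma a-4b^7\ln\frac\sigma b
+\tfrac12p\sigma\delta^2(15S+11p)-\tfrac74\sigma\delta^4(S+3p)\lambda .
\]

The formulae can be compared with published results at both ends of the range of
polarizations. At $a=b=1$ only $W_1$ survives among the functions (\ref{w3}).
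Substituting $z=\tan(\psi/2)$ in (\ref{W12}) gives its value there,
\[
w_0=-8\int_0^1\!dz\,\frac{L_1(z)\ln z}{1+z^2}
=4\sum_{n\ge j\ge1}\frac{(-1)^{n-j}}{(2j-1)n^2}=3.63676536\dots
\]
Formula (\ref{T}) gives $\cT(1,1,1)=\cR(1,1)$, as it must. The two coefficients
of the unpolarized gas are
\begin{align*}
N_1&=\frac{\cL(1,1)}{16\pi^3}=\frac{124+632\ln2-19\pi^2-45w_0}{90\pi^3}
\approx0.07557326,\\
N_2&=\frac{\cR(1,1)}{16\pi^3}=\frac{17\pi^2+64\ln2-52}{90\pi^3}\approx0.0573879 .
\end{align*}
The numerical values of \cite{WDS}, as quoted in \cite{CWB}, are $0.0755732$ and
$0.0573879$. Kaiser's more precise number \cite{K11} is
$3\pi^3N_1/8=0.8787170548$, for which our expression gives $0.87871705\dots$

Near full polarization the individual terms of (\ref{L}) and (\ref{R}) are as
large as $b^8r\ln^2r$. The orders $r$, $r^2$ and $r^4$ cancel, leaving
\begin{equation}
\frac{\cL-\cR}{b^8}=\Big(\frac{64}3-\frac{64\pi^2}{45}\Big)r^3
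+\Big(\frac{64}{15}-\frac{128\pi^2}{45}\Big)r^5+\frac{128}3r^6
+O(r^7\ln^2r).\label{smallr}
\end{equation}
The $r^6$ term provides an independent test. Mora and Chevy \cite{MC} showed that
its coefficient in the energy, in units of the free energy density of the
majority fermions at zero temperature, is $\frac59(d\mu_p/dE_{\rm F})^2$. Here
$\mu_p$ is the energy of a single minority fermion. The lower orders of
(\ref{final}) give $\mu_p/E_{\rm F}=4ba_0/3\pi+2(ba_0/\pi)^2+\dots$, so the
curly bracket must contain $\frac13b^5r^6[2ba_0/\pi+4(ba_0/\pi)^2+\dots]^2$. The
cubic term of this expression is $16a_0^3b^8r^6/3\pi^3$, exactly as
(\ref{smallr}) implies.

Consider finally spin $1/2$ fermions at small polarization $P$, for which
$x=\frac23\operatorname{artanh}P$. We insert
\begin{gather*}
k=-\lambda+2\ln2+\tfrac14x^2-\tfrac1{96}x^4+\dots,\qquad
\Lambda=x\lambda+x-\tfrac1{18}x^3+\dots,\\
\Xi=-x\lambda+(2\ln2-1)x+\tfrac5{36}x^3+\dots
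\end{gather*}
and integrate (\ref{w3}) termwise, using $W_2(0)=W_5(0)=0$,
$W_4(0)=\frac72\zeta(3)$ and $W_3-\frac23\pi^2\lambda\to-\zeta(3)$. All
logarithms cancel in the orders $x^0$ and $x^2$, and
\begin{equation}
\frac{\cL-\cR}{(ab)^4}=d_0+d_2x^2
+\Big[16\lambda^2+\frac83(2\pi^2-17)\lambda+d_4\Big]x^4+O(x^6\lambda^2),
\label{smallx}
\end{equation}
where
\begin{align*}
d_0&=\tfrac1{45}(1408+4544\ln2-288\pi^2)-8w_0,\\
d_2&=\tfrac1{45}(2504+15232\ln2-624\pi^2)-16w_0-84\zeta(3),\\
d_4&=\tfrac1{135}(-6364+77248\ln2-1656\pi^2)-\tfrac{40}3w_0-163\zeta(3).
\end{align*}
Since $\lambda\approx\ln(3/P)$, the energy contains a term $P^4\ln^2P$.

Such a term is expected from the known renormalization of the backscattering
amplitude in the Cooper channel \cite{SF,MaCh}. (The single logarithm generated
by the ring at small momenta was also studied in \cite{MaCh}.) With
$g=k_{\rm F}a_0$, the second order contributes $-g^2\lambda x^4/\pi^2$ to the
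curly bracket of (\ref{final}) in units of $k_{\rm F}^5$. The heuristic
replacement of $g^2\lambda$ by $\int_0^\lambda dt\,g^2/(1+2gt/\pi)^2$ generates
$+2g^3\lambda^2x^4/\pi^3$, which agrees with (\ref{smallx}).

At fixed density $ab=k_{\rm F}^2(1-P^2)^{1/3}$. For $r_0=a_1=0$ the polarization
dependent part of the curly bracket, in the same units and with the exact
coefficients rounded, is
\begin{align*}
&(1.5-0.95493\,g-0.43660\,g^2-0.13230\,g^3)\,x^2\\
&+\big[-2.125+1.43239\,g+(0.66464-0.10132\lambda)g^2\\
&\qquad+(0.20962+0.02945\lambda+0.06450\lambda^2)g^3\big]x^4+O(x^6\lambda^2).
\end{align*}
The coefficient of $x^2$ vanishes at $g\approx0.989$. There the coefficient of
$x^4$ is approximately $0.145-0.071\lambda+0.062\lambda^2$, which is positive
for every $\lambda$. In the second order approximation it is instead negative at
small $P$, and this forces a jump of the polarization.

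The $r_0$ and $a_1$ terms are analytic at $P=0$. For any values of these
parameters, the double logarithm therefore makes the third order energy a
strictly convex function of $P^2$ in a neighbourhood of $P=0$, uniformly for $g$
in compact subsets of $(0,\infty)$. In that neighbourhood the minimum in $P^2$ is
unique and depends continuously on $g$. This is a local statement about the
truncated series. It does not exclude a lower minimum at a larger polarization,
and it does not determine the order of the transition in the real gas, for which
$g\approx1$ is not small.
\vskip0.2cm

\noindent{\bf Summary.}
We have evaluated in closed form the three diagrams which make up the order
$a_0^3$ energy of a dilute Fermi gas with any number of spin components and
arbitrary densities. Formula (\ref{final}) thus contains no numerical
integrations; in particular, the functions $G$ and $K$ of \cite{CWB} are given by
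(\ref{L}) and (\ref{R}). The result reproduces the numerical coefficients of the
unpolarized gas and satisfies the Mora--Chevy relation near full polarization. It
also gives the $P^4\ln^2P$ and $P^4\ln P$ terms of the energy exactly. The first
of them removes, in the third order approximation, the small polarization
mechanism responsible for the discontinuous transition found in the second order.

\end{document}
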